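\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\title{Unipotent quotients of pseudo-abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\P{\mathbf{P}}
\def\A{\mathbf{A}}
\def\F{\mathbf{F}}
\def\Ga{\mathbf{G}_a}
\def\Gm{\mathbf{G}_m}
\def\E{\mathcal{E}}
\def\kbar{\overline{k}}
\def\arrow{\rightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

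\begin{document}
\maketitle

Over a perfect field, Chevalley's theorem builds every smooth connected
algebraic group out of a smooth affine group and an abelian variety.
Over an imperfect field $k$ of characteristic $p$, abelian varieties have
to be replaced by Totaro's {\it pseudo-abelian varieties}: the smooth
connected $k$-groups with no nontrivial smooth connected affine normal
$k$-subgroup. Totaro proved that such a group $E$ is commutative and
lies in a unique exact sequence
$$0\arrow A\arrow E\arrow U\arrow 0,$$
where $A$ is an abelian variety and $U$ is smooth, connected and unipotent
\cite[Theorem 2.1]{Totaro}. These groups have since been studied in
connection with N\'eron models \cite{Overkamp} and the Grothendieck-Serre
problem \cite{BCS}. The first question in any classification is which pairs
$(A,U)$ arise.

\begin{definition}
A smooth connected commutative unipotent $k$-group $U$ {\it occurs for} an
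abelian variety $A$ over $k$ if some extension of $U$ by $A$ is a
pseudo-abelian variety.
\end{definition}

Totaro showed that every $U$ {\it of exponent $p$} occurs for a supersingular
elliptic curve. He showed the same for an ordinary elliptic curve which is not
defined over $k^p$, assuming that its Frobenius kernel is $\mu_p$
\cite[Corollaries 6.5 and 7.3]{Totaro}. Weil restriction supplies particular
quotients of larger exponent, but we know of no general existence theorem
beyond exponent $p$; see the account in \cite[2.4.1]{BCS}. Rosengarten's
theorem on the parallel problem for commutative pseudo-reductive groups,
over fields with $[k\colon k^p]=p$, also concerns groups of exponent $p$
\cite[Theorem 1.8]{Rosengarten}.

We remove the restriction on the exponent. Over any imperfect field,
{\it every} smooth connected commutative unipotent group is the unipotent
quotient of a pseudo-abelian variety (Corollary \ref{all}). So Totaro's
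structure theorem gives all the constraints on $U$.

The main result also lets $A$ have any dimension. There is one evident
obstruction: the additive group does not occur for an ordinary abelian variety
which is defined over $k^p$. We show that if $[k\colon k^p]=p$, or if $A$ has
$p$-rank at most 1, then this is the only obstruction. That is, every $U$
occurs for every other such $A$ (Theorem \ref{main}).

One would like to drop the hypothesis on $k$ and $A$, but it is {\it sharp}
(Corollary \ref{sharp}). Over every separably closed field with
$[k\colon k^p]\geq p^2$ and for each $m\geq 0$, there is an ordinary abelian
surface, not defined over $k^p$, for which the Witt group $W_n$ occurs exactly
when $n\leq m$ (Example \ref{surface}). There is also a non-ordinary abelian
threefold for which not even $\Ga$ occurs (Example \ref{threefold}).

What survives for all $A$ and $k$ is an invariant $e(A)$, a nonnegative integer
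or $\infty$. All groups killed by $p^{e(A)}$ occur for $A$, and no other split
groups do. Theorem \ref{criterion} describes $e(A)$ in terms of torsors on the
affine line under the group schemes $A[p^n]$. The proofs then come down to
dividing such torsors by $p$, where the obstructions are Brauer classes. When
$[k\colon k^p]=p$, we kill them by reparametrizing the line. In $p$-rank 1, we
pass to a versal family, over which they can be cancelled. When $e(A)$ is
finite, we do not determine all the non-split groups that occur. That problem
includes a large part of the classification of commutative pseudo-reductive
groups \cite[Lemma 8.1]{Totaro}.

\section{Notation}
\label{notation}

Throughout, $k$ is an imperfect field of characteristic $p$, with separable
closure $k_s$ and algebraic closure $\kbar$. All group schemes are commutative.
Over a field, $\Ext$ is taken in the category of commutative group schemes of
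finite type. Cohomology means fppf cohomology. We write $K^\vee$ for the
Cartier dual of a finite group scheme $K$, and $R_{Y'/Y}$ for Weil restriction.

A smooth connected unipotent group is {\it split} if it is an iterated
extension of copies of $\Ga$. It is then an affine space as a variety, and its
quotients are split. Let $W_n$ be the group of Witt vectors of length $n$, with
Verschiebung $V$ and Teichm\"uller representatives $\underline{c}$. On affine
space, and in particular on $W_n$, we write $F$ for the $k$-morphism which
raises each coordinate to the $p$th power. The {\it $p$-rank} of an abelian
variety $A$ is the dimension of $A[p](\kbar)$ over $\F_p$, and $A$ is
{\it ordinary} if its $p$-rank is $\dim A$.

Over a separably closed field, a finite group scheme of $p$-power order has a
composition series with quotients $\alpha_p$, $\Z/p$ and $\mu_p$. It is
{\it local-local} if only $\alpha_p$ appears. For an $\F_p$-algebra $R$, the
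groups $H^1(R,\alpha_p)$ and $H^1(R,\Z/p)$ are the quotients of $R$ by the
elements $g^p$ and $g^p-g$, respectively. We write $[f]$ for the class of
$f\in R$ in either group. Also $H^2(R,\alpha_p)=H^2(R,\Z/p)=0$. The Kummer
sequence gives
$$H^1(\A^1_k,\mu_{p^n})=H^1(k,\mu_{p^n}),\qquad
H^2(\A^1_k,\mu_{p^n})=H^2(\A^1_k,\Gm)[p^n].$$

For $U$ smooth, connected and affine, we have $\Hom(U,A)=0$. So $\Ext^1(-,A)$
is left exact on such groups, and
$$\Ext^1(U,A[p^n])=\Ext^1(U,A)[p^n].$$
An extension $\zeta\in\Ext^1(U,A[p^n])$ has a connecting homomorphism
$$\delta_\zeta\colon U(k_s)\arrow H^1(k_s,A[p^n]).$$
By \cite[Lemma 6.2]{Totaro}, the associated extension of a unipotent group $U$
by $A$ is pseudo-abelian if and only if the total space of $\zeta$ has no
nontrivial smooth connected subgroup. The maximal smooth subgroup of a group
scheme is the closure of its $k_s$-points \cite[Lemma C.4.1]{CGP}. Hence
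{\it a group $U$ killed by $p^n$ occurs for $A$ if and only if some
$\delta_\zeta$ has finite kernel.} In particular, if $U$ occurs for $A$ and
$U'\arrow U$ is a homomorphism which is injective on $k_s$-points, then $U'$
occurs for $A$.

\section{Unipotent quotients with a given abelian subvariety}

\begin{theorem}
\label{main}
Let $A$ be an abelian variety over an imperfect field $k$ of characteristic
$p$. Suppose that $[k\colon k^p]=p$ or that $A$ has $p$-rank at most 1.
The following are equivalent.

(1) Every smooth connected commutative unipotent $k$-group occurs for $A$.

(2) The additive group $\Ga$ occurs for $A$.

(3) Either $A$ is not ordinary, or $A$ cannot be defined over $k^p$.
\end{theorem}

The implications $(1)\Rightarrow(2)\Rightarrow(3)$ hold for all $A$ and $k$;
see the end of section \ref{torsors}. The remaining implication is proved in
Propositions \ref{degreeone} and \ref{rankone}.

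\begin{corollary}
\label{all}
Over any imperfect field $k$, the unipotent quotients of pseudo-abelian
varieties are exactly the smooth connected commutative unipotent groups. All of
these groups occur for an elliptic curve $A$ if and only if $A$ is
supersingular or $j(A)\notin k^p$.
\end{corollary}

To deduce the corollary, and for later use, we restate condition (3).
The next lemma is \cite[Lemma 7.2]{Totaro} for elliptic curves, and the
argument there works in any dimension.

\begin{lemma}
\label{splitting}
An ordinary abelian variety $A$ of dimension $g$ over $k$ can be defined over
$k^p$ if and only if $A[p]$ becomes isomorphic to $(\mu_p)^g\times(\Z/p)^g$
over $k_s$.
\end{lemma}

\begin{proof}
Being defined over $k^p$ means being a Frobenius twist $B^{(p)}$. In that case
the kernel of $V\colon B^{(p)}\arrow B$ is an \'etale subgroup of order $p^g$,
and it splits $A[p]$. Conversely, suppose that $A[p](k_s)$ has order $p^g$, and
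let $\Gamma\subset A$ be the corresponding \'etale $k$-subgroup. Both
$\Gamma^{(p)}$ and the kernel of $V\colon A^{(p)}\arrow A$ are the largest
\'etale subgroup of $A^{(p)}[p]$. So $A\cong (A/\Gamma)^{(p)}$.
\end{proof}

Thus condition (3) is unchanged on passing to $k_s$. Since elliptic curves over
$k_s$ are classified by their $j$-invariants, an ordinary elliptic curve can be
defined over $k^p$ exactly when its $j$-invariant lies in $k^p$. So Corollary
\ref{all} follows from Theorem \ref{main}.

Over an imperfect field, a single Witt group controls all groups of a given
exponent.

\begin{lemma}
\label{witt}
Let $U$ be a smooth connected unipotent $k$-group killed by $p^n$. Then there
is a homomorphism $U\arrow W_n$ over $k$ which is injective on $k_s$-points.
\end{lemma}

\begin{proof}
Over the perfect closure of $k$, the group $U$ embeds in some $(W_N)^m$, with
$N\geq n$ \cite[Proposition V.1.2.5]{DG}. So some Frobenius twist of $U$ embeds
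in $(W_N)^m$ over $k$. Being smooth and killed by $p^n$, it lies in
$(V^{N-n}W_n)^m$. The relative Frobenius is injective on $k_s$-points, and so
we can assume that $U=(W_n)^m$.

Choose $t\in k-k^p$ and $r$ with $p^r\geq mp^{n-1}$, and use the homomorphism
$$(w_0,\ldots,w_{m-1})\mapsto \sum_i \underline{t}^{\,i}F^r(w_i).$$
Suppose that the $w_i\in W_n(k_s)$ are not all zero. Let $j$ be the first
position at which one of them has a nonzero coordinate, and let $y_i$ be the
$j$th coordinate of $w_i$. The $j$th coordinate of the image is
$\sum_i t^{ip^j}y_i^{p^r}$. This is nonzero, because $t$ has degree $p^r$ over
$(k_s)^{p^r}$.
\end{proof}

\section{Torsors on the affine line}
\label{torsors}

In this section we translate the problem into one about $A[p^n]$-torsors on
$\A^1$, with no additivity condition. Let $K$ be a finite $k$-group scheme.
A class $\xi\in H^1(\A^1_k,K)$ has a {\it value} $\xi(c)\in H^1(k_s,K)$ at each
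$c\in k_s$. We call $\xi$ {\it constant} if it comes from $H^1(k,K)$.

\begin{definition}
A class $\xi\in H^1(\A^1_k,K)$ is {\it moving} if it takes each value at only
finitely many $c\in k_s$.
\end{definition}

For example, $[tx^{p^r}]\in H^1(\A^1_k,\alpha_p)$ is moving if $t\notin k^p$ and
$r\geq 1$. A moving class remains moving after adding a constant class, or
after a {\it substitution}, by which we mean pullback along a nonconstant
morphism $\A^1\arrow\A^1$. For a homomorphism $u\colon K\arrow K'$, if $u_*\xi$
is moving then so is $\xi$. The converse holds for $u$ injective, since the
kernel of $H^1(k_s,K)\arrow H^1(k_s,K')$ is then a quotient of the finite group
$(K'/K)(k_s)$.

Call a class in $H^1(\A^m_k,K)$ {\it geometrically \'etale} if it vanishes on a
finite \'etale cover of $\A^m_{\kbar}$. This property is preserved by sums, by
pullbacks, and by homomorphisms of $K$.

\begin{lemma}
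\label{dichotomy}
(1) For any $\xi\in H^1(\A^m_k,K)$, the class $(F^r)^*\xi$ is geometrically
\'etale for all large $r$.

(2) Let $k$ be separably closed, and let $\xi\in H^1(\A^1_k,K)$ be geometrically
\'etale and not moving. Then all values of $\xi$ are equal. If $K$ is
infinitesimal, then $\xi$ is constant.
\end{lemma}

\begin{proof}
Over $\kbar$, the group $K$ is the product of an \'etale group and an
infinitesimal one. A torsor under an infinitesimal group is trivial over the
perfection of $\A^m_{\kbar}$, which is the limit of the tower of maps $F^r$.
That gives (1).

For (2), subtract a constant class so that $\xi$ has infinitely many zeros.
Let $\mathcal{T}\arrow\A^1$ be a torsor with class $\xi$. The reduced scheme of
$\mathcal{T}_{\kbar}$ is finite \'etale over $\A^1_{\kbar}$, as one sees on a
trivializing \'etale cover. The Zariski closure of $\mathcal{T}(k)$ is infinite
and geometrically reduced. So it has a connected component $Z$ such that
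$Z_{\kbar}$ is a component of the smooth curve $(\mathcal{T}_{\kbar})_{\rm red}$.
Then $Z\arrow \A^1$ is finite, \'etale and surjective. Hence every fiber of
$\mathcal{T}$ over a $k$-point has a $k$-point. If $K$ is infinitesimal, then
$Z\arrow\A^1$ is also radicial, and so $Z$ is a section.
\end{proof}

\begin{theorem}
\label{criterion}
Let $A$ be any abelian variety over an imperfect field $k$, and let $n\geq 1$.
The following are equivalent.

(1) Every smooth connected unipotent $k$-group killed by $p^n$ occurs for $A$.

(2) Some group which occurs for $A$ contains a split subgroup not killed by
$p^{n-1}$.

(3) There is a class $\xi\in H^1(\A^1_{k_s},A[p^n])$ such that $p^{n-1}\xi$ is
moving.
\end{theorem}

The passage from torsors to extensions is an instance of geometric class field
theory for finite group schemes; compare Cais and Otabe \cite{CO}. We include
the short argument, which uses B\'egueri's resolution \cite{Begueri}.

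\begin{proof}
Write $K=A[p^n]$. The group $W_n$ shows that (1) implies (2).

Assume (2). The split subgroup also occurs for $A$, and so do its images under
multiplication by powers of $p$. So a split group $S$ of exponent exactly $p^n$
occurs. Choose $\zeta\in \Ext^1(S,K)$ with $\ker\delta_\zeta$ finite. Since $S$
is an affine space, there is a morphism $\ell\colon \A^1\arrow S$ over $k_s$
with $p^{n-1}\ell$ nonconstant. The values of $p^{n-1}\ell^*\zeta$ are
$\delta_\zeta(p^{n-1}\ell(c))$, and so this class is moving. That proves (3).

Assume (3). By Lemma \ref{witt}, it suffices to show that $W_n$ occurs for $A$.
We first work over $k_s$. Embed $K$ in the smooth connected group
$B=R_{K^\vee/k_s}\Gm$. We have $H^1(\A^1,B)=\Pic(\A^1\times K^\vee)=0$. So $\xi$
is the pullback of the torsor $B\arrow B/K$ by a morphism
$\gamma\colon \A^1\arrow B/K$. After subtracting a constant class from $\xi$,
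we can assume that $\gamma(0)=0$.

By Rosenlicht's theorem, $\gamma=\lambda\iota$ over $\kbar$, where
$\iota\colon \A^1\arrow J$ is the canonical map to a generalized Jacobian of
$\P^1$ with modulus supported at $\infty$, and $\lambda$ is a homomorphism
\cite[Chapter I, Theorems 1 and 2]{Serre}. The map $\iota$ is defined over
$\F_p$, and $J$ is a product of Witt groups over $\F_p$
\cite[section V.16]{Serre}. Also, $\lambda$ is defined over $k_s$, because it
sends the Zariski dense subgroup generated by $\iota(k_s)$ to $k_s$-points.
Pull back the extension $B$ by $\lambda$, and write each factor of $J$ as a
quotient of $W_N$ for a single $N\geq n$. We obtain a finite sum
$$\xi=\sum_i\iota_i^*\zeta_i,\qquad \zeta_i\in\Ext^1(W_N,K),$$
where the morphisms $\iota_i\colon \A^1\arrow W_N$ are defined over $\F_p$ and
so commute with $F$.

In $\Ext^1(W_N,A)$ we have $(V^n)^*(F^n)^*\zeta_i=p^n\zeta_i=0$. The endomorphism
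$V^n$ of $W_N$ has smooth connected kernel and has cokernel $W_n$. By left
exactness, $(F^n)^*\zeta_i$ comes from $\Ext^1(W_n,A)=\Ext^1(W_n,K)$. So, after
replacing $\xi$ by $(F^r)^*\xi$ for large $r$, we can assume that $N=n$ and that
every $\zeta_i$ is geometrically \'etale. Since $p^{n-1}\xi$ has a nonzero value,
one of the $\zeta_i$, which we call $\zeta$, has $p^{n-1}\delta_\zeta\neq 0$. It
follows that the homomorphism
$$\theta_\zeta\colon k_s\arrow H^1(k_s,K),\qquad
\theta_\zeta(y)=\delta_\zeta(V^{n-1}y),$$
is not zero.

Next we descend to $k$. The extension $\zeta$ is defined over a finite Galois
extension $k'$ of $k$. For $c\in k'$, let $\zeta_c\in\Ext^1_k(W_n,K)$ be the
trace of $\underline{c}^{\,*}\zeta$. (Apply $R_{k'/k}$, restrict to
$W_n\subset R_{k'/k}W_n$, and push out by the trace $R_{k'/k}K\arrow K$.)
Over $k_s$, the class $\zeta_c$ is the sum of the conjugates of
$\underline{c}^{\,*}\zeta$. So it is geometrically \'etale, and
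$$\theta_{\zeta_c}(y)=\sum_{\sigma\in\Gal(k'/k)}
\theta_{\zeta^\sigma}\big(\sigma(c)^{p^{n-1}}y\big).$$
The vectors $(\sigma(c)^{p^{n-1}})_\sigma$ span $(k_s)^{[k'\colon k]}$ over $k_s$.
Hence $\theta_{\zeta_c}\neq 0$ for some $c$.

For this $c$, Lemma \ref{dichotomy}(2) shows that $\theta_{\zeta_c}$ has finite
kernel. The $p$-torsion subgroup of $W_n(k_s)$ is $V^{n-1}(k_s)$. So
$\ker\delta_{\zeta_c}$ is a group killed by $p^n$ with finite $p$-torsion, and is
therefore finite. Thus $W_n$ occurs for $A$.
\end{proof}

\begin{definition}
For a $p$-divisible group $G$ over $k$, let $e(G)$ be the supremum of the
integers $n\geq 1$ for which some $\xi\in H^1(\A^1_{k_s},G[p^n])$ has
$p^{n-1}\xi$ moving. Set $e(G)=0$ if there are none. For an abelian variety,
let $e(A)=e(A[p^\infty])$.
\end{definition}

By Theorem \ref{criterion}, $W_n$ occurs for $A$ if and only if $n\leq e(A)$, and
all groups occur if and only if $e(A)=\infty$. The invariant $e$ is unchanged on
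passing to $k_s$. We have $e(G')\leq e(G)$ for $G'\subset G$. Lemma
\ref{dichotomy} gives $e(G\times G')=\max(e(G),e(G'))$.

If $A$ is ordinary and defined over $k^p$, then $A[p]$ is a product of copies of
$\mu_p$ and $\Z/p$ over $k_s$. Neither group has a moving class, and so
$e(A)=0$. This proves that (2) implies (3) in Theorem \ref{main}.

\section{Brauer classes split by a torsor of height one}
\label{brauer}

Let $K$ be a finite group scheme over a field, $Y$ an affine scheme over that
field, and $Y'\arrow Y$ a $K^\vee$-torsor with class $\eta$. The units on $Y'$
which are eigenfunctions for $K^\vee$ form a subsheaf $\E_\eta$ of
$R_{Y'/Y}\Gm$. Taking the eigencharacter gives an extension
$$0\arrow \Gm\arrow \E_\eta\arrow K\arrow 0.$$
This construction identifies $H^1(Y,K^\vee)$ with $\Ext^1_Y(K,\Gm)$, naturally in
$K$ \cite{Waterhouse}. Write
$$\partial_\eta\colon H^1(Y,K)\arrow H^2(Y,\Gm)$$
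for the boundary map.

The next lemma is a form of Hochschild's description of the algebras split by
an extension of exponent one \cite{Hochschild}; see also \cite{AM}. The case
of order $p$ of the exact sequence in its proof is observed in
\cite[Example 9.10]{Totaro}.

\begin{lemma}
\label{hochschild}
Suppose that $K^\vee$ is killed by Frobenius. Then every class in $H^2(Y,\Gm)$
which vanishes on $Y'$ is in the image of $\partial_\eta$.
\end{lemma}

\begin{proof}
Let $K^\vee$ have order $p^b$, and let $Q=(R_{Y'/Y}\Gm)/\Gm$. This is a smooth
$Y$-group of relative dimension $p^b-1$. Since $Y'\arrow Y$ is finite, we have
$H^2(Y,R_{Y'/Y}\Gm)=H^2(Y',\Gm)$. So a class which vanishes on $Y'$ comes from
$H^1(Y,Q)$. The map $\partial_\eta$ factors through the inclusion
$K=\E_\eta/\Gm\subset Q$. Hence it suffices to show that $Q/K$ is the additive
group of a vector bundle, since then $H^1(Y,Q/K)=0$.

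Locally in the flat topology,
$O_{Y'}=O_Y[T_1,\ldots,T_b]/(T_1^p,\ldots,T_b^p)$. Computing with monomials shows
that the closed forms in $\Omega^1_{Y'/Y}$ make up a subbundle $Z^1$ of rank
$p^b-1+b$ over $Y$, compatible with base change. The invariant forms make up a
subbundle $\omega$ of rank $b$. It is contained in $Z^1$, because $K^\vee$ is
commutative. Consider the homomorphism
$$d\log\colon Q\arrow Z^1/\omega.$$
A unit $v$ has $d\log v\in\omega$ exactly when it is an eigenfunction for
$\Lie(K^\vee)$. Since $K^\vee$ has height one, this means that $v$ is an
eigenfunction for $K^\vee$. So the kernel is $K$. The source and target are
smooth of the same relative dimension, and the target has connected fibers. So
the homomorphism is faithfully flat, and $Q/K\cong Z^1/\omega$.
\end{proof}

We need an explicit version in one variable. Let $t\in k-k^p$ and $L=k(T)$,
where $T^p=t$. The map $v\mapsto dv/v=\sum_{i=0}^{p-1} g_iT^i\,dT$ identifies
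$Q=(R_{L/k}\Gm)/\Gm$ with the kernel of the smooth surjection
$$\Phi\colon(\Ga)^p\arrow\Ga,\qquad
\Phi(g_0,\ldots,g_{p-1})=\sum_{i=0}^{p-1}t^ig_i^p-g_{p-1}$$
\cite[Proposition VI.5.3]{Oesterle}. Since $\Pic(\A^1_L)=0$, it follows that
\begin{equation}
\label{relative}
\ker\big(H^2(\A^1_k,\Gm)\arrow H^2(\A^1_L,\Gm)\big)=H^1(\A^1_k,Q)
=k[x]/\Phi(k[x]^{\oplus p}).
\end{equation}
The scheme $\Spec L$ is a torsor under $\alpha_p$ by translation of $T$, and
under $\mu_p$ by scaling. So we have a map $\partial_t$ on $H^1(\A^1_k,K)$, for
$K=\alpha_p$ and for $K=\Z/p$.

\begin{lemma}
\label{leading}
Let $K$ be $\alpha_p$ or $\Z/p$.

(1) Let $f\in k[x]$ have leading term $ax^m$ with $m>0$. If $\partial_t[f]=0$,
then $p$ divides $m$ and $a\in k^p(t)$.

(2) If $s$ and $t$ are $p$-independent in $k$, then a class in $H^1(\A^1_k,K)$
killed by both $\partial_s$ and $\partial_t$ is constant.
\end{lemma}

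\begin{proof}
The subgroup $K$ of $Q$ is the intersection of $Q$ with the line of invariant
forms. That line consists of the forms $g\,dT$ for $K=\alpha_p$, and of the
forms $g\,dT/T$ for $K=\Z/p$. On these lines $\Phi$ is $g^p$ and $(g^p-g)/t$,
respectively. So under (\ref{relative}), the class $\partial_t[f]$ is represented
by $f$ or $f/t$. Now let $g_0,\ldots,g_{p-1}$ be polynomials of maximal degree
$d>0$. The coefficient of $x^{pd}$ in $\Phi(g_0,\ldots,g_{p-1})$ is
$\sum t^ic_i^p$, with the $c_i$ not all zero. This is a nonzero element of
$k^p(t)$, which proves (1).

For (2), represent the class by a polynomial $f$ of least degree. If $f$ is not
constant, its leading term is a $p$th power, by (1) and the equality
$k^p(s)\cap k^p(t)=k^p$. So the degree can be lowered, a contradiction.
\end{proof}

\section{Construction of pseudo-abelian varieties: fields with
$[k\colon k^p]=p$}

Over these fields, every obstruction disappears after a substitution.

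\begin{lemma}
\label{kill}
Let $k$ be separably closed with $[k\colon k^p]=p$, and let $K$ be a finite
$k$-group scheme of $p$-power order. Then every class in $H^2(\A^1_k,K)$ is
killed by some substitution.
\end{lemma}

\begin{proof}
By induction on the order of $K$, we reduce to $K=\mu_p$. So consider a class
in $H^2(\A^1_k,\Gm)[p]$. The absolute Frobenius acts on $H^2(-,\Gm)$ as
multiplication by $p$. On $\A^1_k$, it is the substitution $x\mapsto x^p$
followed by base change to $L=k^{1/p}=k(t^{1/p})$, for any $t\in k-k^p$. After
that substitution, then, our class lies in the group (\ref{relative}).

A substitution $x\mapsto cx^p$ with $c\in k^*$ takes monomials to monomials. So
it suffices to kill the class of one monomial $ax^m$ by such a substitution;
we can then treat the monomials one after another. If $m=0$, the class is zero,
since $\Phi$ is surjective on $k$-points. If $m>0$ is divisible by $p$, write
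$a=\sum_{i<p} t^ia_i^p$. Then $ax^m$ is congruent to $a_{p-1}x^{m/p}$ modulo the
image of $\Phi$. So we can assume that $m$ is prime to $p$ and that $a\neq 0$.
Choose $c\in k^*$ with $ac^m=1$. The substitution $x\mapsto cx^p$ turns $ax^m$
into $x^{pm}=\Phi(x^m,0,\ldots,0)$.
\end{proof}

\begin{proposition}
\label{degreeone}
Suppose that $[k\colon k^p]=p$. Let $A$ be an abelian variety over $k$ which is
not ordinary or cannot be defined over $k^p$. Then $e(A)=\infty$.
\end{proposition}

\begin{proof}
We can assume that $k$ is separably closed. We claim that some subquotient
$K_1/K_2$ of $A[p]$ has a moving class. If $A$ is not ordinary, then $\alpha_p$
is a subquotient, and we take $[tx^p]$ with $t\notin k^p$. Otherwise, by Lemma
\ref{splitting}, $A[p]$ is a non-split extension of $(\Z/p)^g$ by $(\mu_p)^g$.
So it has a subquotient $K$ which is a non-split extension of $\Z/p$ by $\mu_p$.
For any such $K$, Totaro constructed an extension of $\Ga$ by $K$ with no
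nontrivial smooth connected subgroup \cite[Lemma 7.1]{Totaro}. As a torsor on
$\A^1$, it is moving.

By Lemma \ref{kill}, our class lifts to $K_1$ after a substitution. The lift is
moving, and so is its image in $H^1(\A^1,A[p])$. For any $n$, a further
substitution lets us lift that image along the surjection
$p^{n-1}\colon A[p^n]\arrow A[p]$. The resulting class $\xi$ has $p^{n-1}\xi$
moving.
\end{proof}

\section{Construction of pseudo-abelian varieties: $p$-rank at most one}

In this section $k$ is any separably closed imperfect field. Substitutions no
longer suffice to kill the obstructions. When the multiplicative part of
$A[p^\infty]$ has height 1, we can instead cancel them against classes from the
local-local part.

\begin{lemma}
\label{easy}
(1) A nonzero local-local $p$-divisible group $G$ over $k$ has $e(G)=\infty$.

(2) Let $G$ and $G'$ be isogenous connected $p$-divisible groups over $k$.
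If $e(G')=\infty$, then $e(G)=\infty$.
\end{lemma}

\begin{proof}
For (1), choose a surjection $G[p]\arrow\alpha_p$, and compose it with
$p^{n-1}\colon G[p^n]\arrow G[p]$. The kernel of the composite is local-local,
so its $H^2$ on $\A^1$ vanishes. Any lift $\xi$ of the moving class $[tx^p]$ has
$p^{n-1}\xi$ moving.

For (2), choose $u\colon G'\arrow G$ and $v\colon G\arrow G'$ with $vu=p^c$.
For arbitrarily large $N$, there is a class $\xi'\in H^1(\A^1,G'[p^N])$ with
$p^{N-1}\xi'$ moving. We can assume that $\xi'$ is geometrically \'etale and that
$\xi'(0)=0$. Let $p^n$ be the order of $\xi=u_*\xi'$. Since
$v_*(p^{N-1-c}\xi)=p^{N-1}\xi'$ is nonzero, we have $n\geq N-c$. The class
$p^{n-1}\xi$ is nonzero and vanishes at $0$. So it is moving, by Lemma
\ref{dichotomy}(2).

An infinitesimal group has no nonzero sections over $\A^1$. Hence
$H^1(\A^1,G[p^{N-n}])$ injects into $H^1(\A^1,G[p^N])$. So $\xi$ is killed by the
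map $p^n\colon G[p^N]\arrow G[p^{N-n}]$, and therefore comes from $G[p^n]$. Thus
$e(G)\geq N-c$.
\end{proof}

Let $k_0\subset k$ be the algebraic closure of $\F_p$. The next lemma puts a
torsor over $k$ into a family whose dimension is as small as it can be.

\begin{lemma}
\label{versal}
Let $D$ be an infinitesimal group scheme over $k_0$, and let $\overline{D}$ be
the cokernel of Frobenius $D^{(1/p)}\arrow D$. There are a smooth affine
$k_0$-variety $X=\Spec R$ and a $D$-torsor $X'\arrow X$ with the following
properties.

(1) The induced $\overline{D}$-torsor is $\Spec R^{1/p}\arrow \Spec R$.

(2) Every $D$-torsor over $k$ is the fiber of $X'$ over some point $P\in X(k)$.
\end{lemma}

\begin{proof}
Let $b=\dim\Lie(D)$. The group $\overline{D}$ is killed by Frobenius and has
order $p^b$. Embed $D$ in a smooth connected affine group $B$. The derivative of
$B\arrow B/D$ at $0$ has kernel and cokernel of dimension $b$. Choose a smooth
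locally closed subvariety $X\subset B/D$ through $0$, of dimension $b$, whose
tangent space at $0$ is a complement to the image of that derivative. By
transversality, the inverse image $X'\subset B$ of $X$ is smooth at $0$. Since
$X'\arrow X$ is a homeomorphism, we can shrink $X$ so that $X=\Spec R$ is affine
and $X'$ is smooth.

Let $\Spec R_1$ be the induced $\overline{D}$-torsor. It is irreducible, and it is
regular because $X'$ is finite and faithfully flat over it. Since Frobenius
kills $\overline{D}$, we have $R\subset R_1\subset R^{1/p}$. Both $R_1$ and
$R^{1/p}$ are normal and of degree $p^b$ over $R$. So they are equal, proving (1).

For a $D$-torsor $\mathcal{T}$ over $k$, the quotient $(X'_k\times\mathcal{T})/D$
by the diagonal action becomes isomorphic to $X'$ over $\kbar$. So it is smooth
and nonempty, and hence has a $k$-point. Such a point is an equivariant
morphism $\mathcal{T}\arrow X'_k$, which proves (2).
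\end{proof}

\begin{lemma}
\label{extension}
Let $H$ be a nonzero local-local $p$-divisible group over $k_0$, and let $G$ be
an extension of $H_k$ by $\mu_{p^\infty}$ over $k$. Then $e(G)=\infty$.
\end{lemma}

\begin{proof}
Let $N_j$ be the kernel of $V^j\colon H\arrow H^{(1/p^j)}$. These finite subgroups
exhaust $H$, and a splitting of the extension over $N_j$ is unique if it exists.
If the extension splits over every $N_j$, then $G$ contains $H_k$, and Lemma
\ref{easy}(1) applies. Otherwise, let $j\geq 0$ be maximal such that it splits
over $N_j$. By Lemma \ref{easy}(2), we can replace $G$ by $G/N_j$ and $H$ by
$H/N_j$. So we can assume that the extension does not split over $N=\ker(V)$.
Since $H$ is not \'etale, $N$ is a proper subgroup of $H[p]$. Choose a surjection
$\rho\colon H[p]\arrow\alpha_p$ over $k_0$ which kills $N$.

Fix $n$, and let $K=H[p^n]$ and $D=K^\vee$. In the notation of Lemma
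\ref{versal}, we have $\overline{D}=N^\vee$. There is a class $\eta\in H^1(k,D)$
with $G[p^n]=\E_\eta[p^n]$, obtained by pushing out from $\mu_{p^n}$ to $\Gm$. Its
image in $H^1(k,\overline{D})$ is nonzero, since the extension does not split over
$N$. By Lemma \ref{versal}, $\eta$ is the fiber of $X'\arrow X=\Spec R$ at a
point $P\in X(k)$, and $P$ does not lift to $\Spec R^{1/p}$. So there is a
function $h\in R$ with $h(P)\notin k^p$.

Let $Y=\Spec R[x^{1/p^\infty}]$. The pullback of $X'$ to $Y$ defines a map
$\partial\colon H^1(Y,K)\arrow H^2(Y,\Gm)$. For $1\leq i\leq n$, let $M_i\subset K$
be the inverse image of $N$ under $p^{i-1}\colon H\arrow H$. We claim that
\begin{equation}
\label{cancel}
\partial H^1(Y,M_i)\supset H^2(Y,\Gm)[p^i].
\end{equation}
By Lemma \ref{versal}(1), the induced $\overline{D}$-torsor over $Y$ is the
absolute Frobenius of $Y$. That morphism kills $H^2(Y,\Gm)[p]$. So the case
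$i=1$ is Lemma \ref{hochschild}. In general, let $\beta$ be killed by $p^i$, and
write $p^{i-1}\beta=\partial\nu$ with $\nu\in H^1(Y,N)$. The surjection
$p^{i-1}\colon M_i\arrow N$ has local-local kernel, and so $\nu$ lifts to
$\nu'\in H^1(Y,M_i)$. Then $\beta-\partial\nu'$ is killed by $p^{i-1}$, and
(\ref{cancel}) follows by induction.

The surjection $\rho p^{n-1}\colon K\arrow \alpha_p$ has local-local kernel, which
contains $M_n$. So $[hx]\in H^1(Y,\alpha_p)$ lifts to a class $\xi\in H^1(Y,K)$.
By (\ref{cancel}), we can correct $\xi$ by a class from $M_n$ so that
$\partial\xi=0$. Cohomology commutes with the limit defining $Y$. So $\xi$ exists,
with both properties, over $R[y]$, where $x=y^{p^r}$ for some $r\geq 1$.

Now specialize at $P$. We get a class in $H^1(\A^1_k,K)$ which is killed by
$\partial_\eta$ and has image $[h(P)y^{p^r}]$ in $H^1(\A^1_k,\alpha_p)$. That image
is moving. Since $H^2(\A^1_k,\mu_{p^n})$ injects into $H^2(\A^1_k,\Gm)$, the class
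lifts to some $\widetilde{\xi}\in H^1(\A^1_k,G[p^n])$. The image of
$\widetilde{\xi}$ under $p^{n-1}\colon G[p^n]\arrow G[p]$ maps to
$[h(P)y^{p^r}]$. So $p^{n-1}\widetilde{\xi}$ is moving.
\end{proof}

\begin{proposition}
\label{rankone}
Let $A$ be an abelian variety of $p$-rank at most 1 over an imperfect field $k$.
If $A$ is not ordinary or cannot be defined over $k^p$, then $e(A)=\infty$.
\end{proposition}

\begin{proof}
We can assume that $k$ is separably closed. The hypothesis implies that
$A\neq 0$. If $A$ has $p$-rank 0, then Lemma \ref{easy}(1) applies.

Suppose that $A$ is an ordinary elliptic curve with $j=j(A)\notin k^p$. Then $A$
descends to the separable closure $k_1$ of $\F_p(j)$ in $k$. We have
$[k_1\colon k_1^p]=p$, and so every $W_n$ occurs for $A$ over $k_1$, by Proposition
\ref{degreeone}. The extension $k/k_1$ is separable, because $j\notin k^p$.
Pseudo-abelian varieties remain so under separable field extensions
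\cite[Lemma 2.3]{Totaro}. Hence $e(A)=\infty$.

Finally, suppose that $A$ has $p$-rank 1 and is not ordinary. We use Zink's
theorem on the slope filtration \cite{Zink}, in the following form
\cite[Theorem 2.1 and Corollary 1.10]{OZ}. Over a separably closed field, every
$p$-divisible group is isogenous to one with a filtration
$0\subset G_1\subset G_2\subset\cdots$ whose graded pieces are isoclinic of
strictly decreasing slopes and are defined over finite fields. (Here
$\mu_{p^\infty}$ has slope 1.) For $A[p^\infty]$, we have
$G_1\cong\mu_{p^\infty}$, and $G_2/G_1$ is nonzero and local-local. So
$e(G_2)=\infty$ by Lemma \ref{extension}. The connected group $G_2$ is isogenous
to a $p$-divisible subgroup of $A[p^\infty]$. By Lemma \ref{easy}(2), it follows
that $e(A)=\infty$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Counterexamples in $p$-rank two}

We now show that the hypothesis of Theorem \ref{main} cannot be relaxed. The
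reason is Lemma \ref{leading}(2): two copies of $\mu_p$ can impose incompatible
conditions on one torsor.

\begin{example}
\label{surface}
Let $k$ be a separably closed field with $[k\colon k^p]\geq p^2$. For each
$m\geq 0$, there is an ordinary abelian surface $A_m$ over $k$ which cannot be
defined over $k^p$ and has $e(A_m)=m$.
\end{example}

The surfaces $A_m$ are all isogenous to one product $C_1\times C_2$ of elliptic
curves, which has $e=\infty$. So $e$ takes every possible value within a single
isogeny class.

\begin{proof}
The $p$-divisible group of an ordinary abelian variety of dimension $g$ over $k$
is an extension of $\Lambda\otimes\Q_p/\Z_p$ by $(\mu_{p^\infty})^g$, where
$\Lambda\cong(\Z_p)^g$. Its class is a homomorphism
$$q\colon\Lambda\arrow \big(\varprojlim k^*/(k^*)^{p^n}\big)^g,$$
whose target is torsion-free. Frobenius twisting raises $q$ to the $p$th power.
Dividing by a finite \'etale subgroup enlarges $\Lambda$ and extends $q$.

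Let $s,t\in k$ be $p$-independent. Let $C_1$ and $C_2$ be elliptic curves with
$j$-invariants $s$ and $t$. They are ordinary; let $q_1$ and $q_2$ be their
classes. The curve $C_1$ descends to the separable closure of $\F_p(s)$, and
Lemma \ref{splitting} shows that $q_1$ is not a $p$th power there. So
$k^p(q_1)=k^p(s)$, and likewise $k^p(q_2)=k^p(t)$. (We use the same letters for
representatives in $k^*$ modulo $p^{m+1}$th powers.) Thus $q_1$ and $q_2$ are
$p$-independent.

The surface $B=C_1^{(p)}\times C_2^{(p^{m+1})}$ has
$\Lambda=\Z_pe_1\oplus\Z_pe_2$, with $q(e_1)=(q_1^p,1)$ and
$q(e_2)=(1,q_2^{p^{m+1}})$. Its $p$-torsion is split. Let $A_m$ be the quotient of
$B$ by the $k$-point of order $p$ corresponding to $e_0=(e_1+e_2)/p$. The lattice
of $A_m$ has basis $e_0,e_2$, and
$$q(e_0)=(q_1,q_2^{p^m}).$$
So for $n\leq m+1$ we have $A_m[p^n]\cong K_n\times\Z/p^n$, where $K_n$ is the
extension of $\Z/p^n$ by $(\mu_{p^n})^2$ with class $(q_1,q_2^{p^m})$. Since $K_1$
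does not split, $A_m$ is not defined over $k^p$. Since $K_m$ contains $C_1[p^m]$,
Proposition \ref{rankone} gives $e(A_m)\geq m$.

Now take $n=m+1$ and $\xi\in H^1(\A^1,K_n)$. It remains to show that $p^m\xi$ is
not moving. Let $\psi\in H^1(\A^1,\Z/p)$ be the image of $\xi$ under
$K_n\arrow\Z/p^n\arrow\Z/p$. For $a\in k^*$, the extension of $\Z/p^n$ by $\Gm$ with
class $a$ is
$$\E_n(a)=(\Z\times\Gm)/\langle (p^n,a)\rangle .$$
The group $K_n$ maps to $\E_n(q_1)$ and to $\E_n(q_2^{p^m})$. The first of these
maps to $\E_1(q_1)$ by $(i,y)\mapsto(i,y^{p^m})$. The second maps to $\E_1(q_2)$ by
$(i,y)\mapsto(i,y)$. Both maps lie over the reduction $\Z/p^n\arrow\Z/p$.
Therefore $\partial_{q_1}\psi=\partial_{q_2}\psi=0$. By Lemma \ref{leading}(2),
$\psi$ is constant, and hence zero. So $p^m\xi$ maps to zero in
$H^1(\A^1,\Z/p^n)$. It therefore comes from $H^1(\A^1,\mu_{p^n})^2$, and is
constant.
\end{proof}

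\begin{corollary}
\label{sharp}
Let $k$ be an imperfect field.

(1) The conditions of Theorem \ref{main} are equivalent for all abelian
varieties over $k$ if and only if $[k\colon k^p]=p$.

(2) Suppose that $k$ is separably closed, and let $f\geq 0$. The conditions are
equivalent for all abelian varieties of $p$-rank $f$ over $k$ if and only if
$[k\colon k^p]=p$ or $f\leq 1$.
\end{corollary}

\begin{proof}
Suppose that $[k\colon k^p]\geq p^2$. For (2) with $f\geq 2$, multiply $A_m$ by $f-2$
ordinary elliptic curves defined over $k^p$. For (1), define $A_m$ over a finite
separable extension $k'$ of $k$, and take $R_{k'/k}A_m$. Over $k_s$, this is a
product of Galois conjugates of $A_m$. In both cases we get an abelian variety
with $e=m$ which cannot be defined over $k^p$.
\end{proof}

One might still hope that all groups occur for every non-ordinary abelian
variety. That also fails, already in $p$-rank 2.

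\begin{example}
\label{threefold}
For every prime $p$, there are a field $k$ with $[k\colon k^p]=p^2$ and an abelian
threefold $A$ of $p$-rank 2 over $k$ such that $\Ga$ does not occur for $A$.
\end{example}

\begin{proof}
Let $C$ be a supersingular elliptic curve over $\F_p$, identified with its dual.
Let $\pi$ be its Frobenius endomorphism and $z\in\F_p(C)$ a uniformizer at the
origin. Put $k=\F_p(C)((t))$. Let $P_1\in C(\F_p(C))$ be the generic point, and let
$P_2\in C(\F_p[[t]])$ be the point reducing to the origin with $z(P_2)=t$. Then
$s=z(P_1)$ and $t$ form a $p$-basis of $k$. Let $\mathcal{G}$ be the extension of $C$
by $(\Gm)^2$ over $\F_p(C)[[t]]$ classified by $(P_1,P_2)$.

We use the Mumford-Raynaud construction
\cite[Chapter III, Corollaries 7.2 and 7.3]{FC}. Its input is a symmetric choice
of nonzero vectors $\tau_{ij}$ in the fibers over $k$ of the inverse Poincar\'e
bundle at the points $(P_i,P_j)$, whose matrix of valuations is positive
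definite. We take that matrix to be the identity. The output is an abelian
threefold $B$ over $k$ such that $B[p^n]$ is an extension of $(\Z/p^n)^2$ by
$\mathcal{G}[p^n]$ for all $n$. Let $A=B/\mathcal{G}[p]$. The identity component of
$A[p]$ is $\mathcal{G}[p^2]/\mathcal{G}[p]\cong\mathcal{G}[p]$, and $A[p]$ contains
$B[p]/\mathcal{G}[p]$. So
$$A[p]\cong \mathcal{G}[p]\times(\Z/p)^2.$$

Replace $k$ by $k_s$. It suffices to show that every class in
$H^1(\A^1,\mathcal{G}[p])$ is constant. A point $P$ of $C$ gives an extension of $C$
by $\Gm$, and hence a boundary map $\partial_P$ on $H^1(\A^1,C[p])$. Since all
classes in $H^1(\A^1,\mu_p)$ are constant, it is enough to prove the following:
a class $\xi\in H^1(\A^1,C[p])$ with $\xi(0)=0$ and
$\partial_{P_1}\xi=\partial_{P_2}\xi=0$ is zero.

The map $\partial_P$ is additive in $P$, and so it vanishes if $P$ is divisible by
$p$. Also $\partial_{\pi P}=\partial_P\circ\pi^\vee_*$. The dual isogeny $\pi^\vee$ on
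$C[p]$ has both kernel and image equal to $\alpha_p$. The restriction to
$\alpha_p$ of the extension given by $P$ corresponds, up to sign, to the torsor
$\pi^{-1}(P)$. So if $z(P)\notin k^p$, then $\partial_P$ restricts on
$H^1(\A^1,\alpha_p)$ to a map $\partial_b$ as in Lemma \ref{leading}, with
$k^p(b)=k^p(z(P))$.

Write $\pi^\vee_*\xi=[f]\in H^1(\A^1,\alpha_p)$, with $f\in k[x]$ and $f(0)=0$. Let
$k'=k(C)$, with generic point $P'\in C(k')$, and put
$$P''=P_1-\pi P',\qquad s'=z(P'),\qquad s''=z(P'').$$
Since $\pi$ kills invariant differentials, $ds''$ is a nonzero multiple of $ds$ in
$\Omega^1_{k'}$. So $s'',s',t$ is a $p$-basis of $k'$. Let $k''$ be obtained from $k'$
by adjoining a $p^2$th root of $s''$. In $\Omega^1_{k''}$ we have $ds=0$, while $ds'$
and $dt$ are linearly independent. The point $P''$ lies in
$\pi^2C(k'')=pC(k'')$. Therefore, over $k''$,
$$\partial_{P'}[f]=\partial_{\pi P'}\xi=\partial_{P_1}\xi=0.$$

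Suppose that some term of $f$ is not a $p$th power in $k''[x]$, and let $ax^m$ be
the highest such term. The higher terms do not affect $[f]$ over $k''$. So Lemma
\ref{leading}(1) shows that $p$ divides $m$ and that $da\in\Omega^1_{k''}$ is a
multiple of $ds'$. But $a$ lies in $k$, and so $da=(\partial a/\partial t)\,dt$ in
$\Omega^1_{k''}$. Hence $da=0$, and $ax^m$ is a $p$th power in $k''[x]$ after all.

Thus every term $ax^m$ of $f$ has $p\mid m$ and $\partial a/\partial t=0$. The same
argument with $P_2$ in place of $P_1$ gives $\partial a/\partial s=0$. So $f$ is a
$p$th power in $k[x]$, and $\pi^\vee_*\xi=0$. This means that $\xi$ comes from
$H^1(\A^1,\alpha_p)$. By Lemma \ref{leading}(2), $\xi$ is constant, and hence zero.
\end{proof}

Example \ref{surface} shows that no single truncation $A[p^n]$ decides whether
all groups occur for $A$. Indeed, $A_n[p^n]$ is isomorphic to the $p^n$-torsion of
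the product of $C_1$ with an ordinary elliptic curve over $\overline{\F}_p$, and
that product has $e=\infty$. Beyond the cases of Theorem \ref{main}, Theorem
\ref{criterion} is our only general description of $e(A)$.

\begin{question}
For $A$ of $p$-rank at least 2 over a field with $[k\colon k^p]\geq p^2$, is there a
simple condition on the Dieudonn\'e crystal of $A$ which is equivalent to
$e(A)=\infty$?
\end{question}

\end{document}
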